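\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cl}{\mathrm{Cl}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\title{Wonderful compactifications defined by linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hivert proved that the wonderful compactification of a symmetric space of maximal rank is cut out by linear equations in a grassmannian of the Lie algebra $\g$. We show that this holds, scheme-theoretically, for symmetric spaces of any rank, and we give the equations. More generally, we determine all the self-normalizing spherical subalgebras of $\g$ whose orbit closure in the grassmannian is a linear section. The criterion is read off from the spherical roots.
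\end{abstract}

\section{Introduction}

All varieties and Lie algebras are complex. We fix a semisimple Lie algebra $\g$, with adjoint group $G$, Killing form $\kappa$ and invariant $3$-form $w(x,y,z)=\kappa([x,y],z)$. We also fix a maximal torus $T$ in a Borel subgroup $B$, and call $\Delta$ the set of simple roots.

Let $\h\subset\g$ be a subalgebra of dimension $k$ which is spherical (its sum with some Borel subalgebra is $\g$) and equal to its normalizer. Let $\bar X$ be the closure of $G\cdot\h$ in the grassmannian $\Gr=\Gr(k,\g)\subset\PP(\bigwedge^k\g)$. The basic example is $\h=\g^\sigma$ for an involution $\sigma$; then $\bar X$ is the compactification of $G/G^\sigma$ constructed by De Concini and Procesi \cite{CP}. In general $\bar X$ is called the \textit{Demazure embedding}. By the work of Brion \cite{Br}, Knop \cite{Kn} and Losev \cite{Lo}, it is a wonderful variety. In particular:
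\begin{enumerate}
\item[1.] $\bar X$ is smooth and has exactly one $B$-fixed point $\h_0$.
\item[2.] The stabilizer $P$ of $\h_0$ is parabolic. We call $\Delta_0$ the set of simple roots of its Levi subgroup, and $\lambda$ the sum of the roots of its unipotent radical.
\item[3.] The weights $-\gamma_1,\dots,-\gamma_r$ of $T$ in the normal space to $G\cdot\h_0$ at $\h_0$ are linearly independent and orthogonal to $\Delta_0$. The set $\Sigma=\{\gamma_1,\dots,\gamma_r\}$ of \textit{spherical roots} lies in $\N\Delta$.
\end{enumerate}

Hivert \cite{Hi} asked for equations of $\bar X$ in $\Gr$ when $\h=\g^\sigma$. He solved the problem when $r=\mathrm{rank}\,\g$: in that case $\bar X$ consists of the subspaces $V$ such that $w$ vanishes on $V^\bot$, and this condition is linear in the Pl\"ucker coordinates. Evens and Lu \cite{EL} realized $\bar X$, for every $\sigma$, inside the variety of Lagrangian subalgebras of $\g\oplus\g$. We are not aware of linear equations for $\bar X$ beyond maximal rank. Our main result decides whether they exist, for every $\h$.

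\begin{thm}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] As a scheme, $\bar X$ is the intersection of $\Gr$ with a linear subspace.
\item[(b)] As a set, $\bar X$ is the intersection of $\Gr$ with a linear subspace.
\item[($*$)] If $\alpha\in\Delta$ lies in the linear span of $\Sigma$, or is orthogonal to $\Sigma\cup\Delta_0$, then $2\alpha\in\Sigma$.
\end{enumerate}
They hold for $\h=\g^\sigma$, for every involution $\sigma$.
\end{thm}

For symmetric spaces we can write the equations down. Identify $\bigwedge\g$ with the Clifford algebra $\Cl(\g)$, in which $xy+yx=2\kappa(x,y)$ for $x,y\in\g$. Let $\mathcal P\subset(\bigwedge\g)^G$ be the space of primitive invariants \cite{Ko}. It has dimension $\mathrm{rank}\,\g$, its elements are odd, and it contains $w$.

\begin{thm}\label{sym}
Let $\h=\g^\sigma$. The scheme $\bar X$ is defined in $\Gr$ by the following linear equations on $x\in\bigwedge^k\g$:
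\begin{enumerate}[(i)]
\item $x\,p=(-1)^{k-1}\sigma(p)\,x$ in $\Cl(\g)$, for all $p\in\mathcal P$;
\item the isotypic components of $x$ with highest weight outside $\lambda-\N\Sigma$ vanish.
\end{enumerate}
\end{thm}

For $p=w$, equation (i) says that $V$ is a subalgebra and satisfies Hivert's condition. Both theorems concern subschemes of $\Gr$. We do not settle the finer question whether the whole homogeneous ideal of $\bar X$ is generated by linear forms and Pl\"ucker quadrics.

\medskip

Here is an outline of the proof. Let $M\subset\bigwedge^k\g$ be the span of the cone over $\bar X$, and let $Y$ be the scheme $\Gr\cap\PP(M)$. As in \cite{Hi}, we control the closed orbits of $Y$ and then its tangent space along them. If ($*$) fails, $Y$ contains a plane which is not in $\bar X$ (Section \ref{local}). If ($*$) holds, $\h_0$ is the only $B$-fixed point of $Y$ (Section \ref{orbits}), and $Y$ and $\bar X$ have the same tangent space there (Section \ref{equations}). The second step combines the $2\times2$ minors on $\Gr$ with the Casimir operator, used as in Kostant's proof that highest weight orbits are cut out by quadrics. Theorem \ref{sym} is proved in Section \ref{symmetric}, and Section \ref{examples} gives examples.

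\section{Local structure of $\bar X$}\label{local}

We write $\g=\fn^-\oplus\ft\oplus\fn$ and identify $\ft$ with its dual by $\kappa$. For each positive root $\beta$ we choose root vectors $e_\beta,f_\beta$ with $\kappa(e_\beta,f_\beta)=1$, so that $[e_\beta,f_\beta]=\beta$. Let $P=LU$ with $T\subset L$, let $\fl,\fu$ be the Lie algebras of $L,U$, and let $\Psi$ be the set of roots of $\fu$. The opposite nilradical $\fu^-$ is dual to $\fu$. Let $\fa\subset\ft$ be the span of $\Sigma$, let $\ft_0$ be its orthogonal in $\ft$, and put $\fm=\ft_0+[\fl,\fl]$. Then \cite[Section 2]{Lo}
\[
\h_0=\fm\oplus\fu,\qquad \fq:=\h_0^\bot=\fa\oplus\fu,\qquad [\h_0,\fq]\subset\fu .
\]

We use three facts from \cite[Chapter 1]{BL}. The first and the third are read off from the list of wonderful varieties of rank one, and the second is Luna's axiom ($\Sigma2$). (Our $\Sigma,\Delta_0$ are the images of the sets $\Sigma_X,S^p_X$ of \cite{BL} under the opposition involution, which changes nothing below.)
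\begin{enumerate}
\item[(S1)] A spherical root has connected support, unless it is the sum of two orthogonal simple roots.
\item[(S2)] If $\alpha+\alpha'\in\Sigma$ for orthogonal simple roots $\alpha,\alpha'$, then $\alpha^\vee-\alpha'^\vee$ vanishes on $\Sigma$.
\item[(S3)] Suppose that the support of $\gamma\in\Sigma$ contains a simple root $\alpha'$ orthogonal to $\Delta_0$. Then $\gamma$ is a sum of at most two simple roots, or else $\gamma=\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$ has support of type $C_n$, with $n\geq3$, $\alpha'=\alpha_1$ and $\alpha_3\in\Delta_0$.
\end{enumerate}

By the local structure theorem \cite{BLV}, \cite[Section 30]{Ti}, there is an $L$-stable subvariety $\{\h_s\}_{s\in\co^r}$ of $\bar X$ through $\h_0$, on which $L$ acts linearly with weights $-\gamma_i$, such that $U^-\times\co^r\to\bar X$ is an open immersion. For generic $s$ the subalgebra $\h_s$ is the isotropy algebra of the point $\h_s$, so it contains $\fm$. By continuity $\fm\subset\h_s$ for all $s$.

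Every $T$-orbit in $\co^r$ has $0$ in its closure. Hence $\h_s$ is the graph of a linear map $\phi_s:\h_0\to\fa\oplus\fu^-$, which vanishes on $\fm$. For $\gamma=\sum n_i\gamma_i\in\N\Sigma$ put $s^\gamma=\prod s_i^{n_i}$. By $T$-equivariance:
\begin{enumerate}
\item[(W)] The component of weight $-\beta'$ of $\phi_s(e_\beta)$ is proportional to $s^{\beta+\beta'}$ if $\beta+\beta'\in\N\Sigma$, and is zero otherwise. Here $\beta\in\Psi$ and $\beta'\in\Psi\cup\{0\}$.
\end{enumerate}
Likewise the normalized Pl\"ucker vector of $\h_s$ is $v(s)=\sum_{\gamma\in\N\Sigma}s^\gamma v_\gamma$, where $v_\gamma$ has weight $\lambda-\gamma$. Since $M=\sum_\gamma \mathrm U(\fu^-)v_\gamma$, we obtain the following lemma.

\begin{lem}\label{span}
The weight space $M_\lambda$ is $\co v_0$. Every highest weight vector of $M$ has weight $\lambda-\gamma$ for some $\gamma\in\N\Sigma$, and is congruent modulo $\fn^-M$ to a nonzero multiple of $v_\gamma$.
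\end{lem}

\begin{prop}\label{nec}
If $Y=\bar X$ as sets, then $(*)$ holds.
\end{prop}

\begin{proof}
Let $\alpha$ be as in ($*$). In both cases $\alpha$ is orthogonal to $\Delta_0$, and it lies in $\fa$ or in $\ft_0$. Let $\mathfrak s$ be the span of $e_\alpha,\alpha,f_\alpha$. Then $\h_0=(\h_0\cap\mathfrak s)\oplus\mathfrak r$, where $\mathfrak r$ is the sum of the centralizer of $\mathfrak s$ in $\fm$ and of the nilradical attached to $\Delta_0\cup\{\alpha\}$. The space $\mathfrak r$ is $\mathfrak s$-stable, and $j=\dim(\h_0\cap\mathfrak s)$ is $1$ or $2$.

The subspaces $F\oplus\mathfrak r$, for $F\in\Gr(j,\mathfrak s)$, form the projective plane of the $\mathfrak s$-module generated by $v_0$. So this plane lies in $Y=\bar X$. Its tangent space at $\h_0$ has weights $-\alpha$ and $-2\alpha$. The tangent weights of $\bar X$ are the opposites of the elements of $\Psi\cup\Sigma$, and $2\alpha$ is not a root. Hence $2\alpha\in\Sigma$.
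\end{proof}

\textit{Remark}. Let $\h=\g^\sigma$. For a suitable choice of $T$ and $B$, the space $\fa$ is the $(-1)$-eigenspace of $\sigma$ in $\ft$, the set $\Delta_0$ consists of the simple roots fixed by $\sigma$, and $\Sigma=\{\alpha-\sigma\alpha:\alpha\in\Delta\smallsetminus\Delta_0\}$ \cite{CP}. If $\alpha\in\fa$, then $2\alpha=\alpha-\sigma\alpha\in\Sigma$. If $\alpha\perp\Sigma$, then $\alpha\in\Delta_0$, so $\alpha$ is not orthogonal to $\Delta_0$. Thus ($*$) holds.

\medskip

In Sections \ref{orbits}--\ref{symmetric} we assume ($*$). Then \textit{no simple root lies in $\N\Sigma$}, because a simple root in $\fa$ is half an element of the basis $\Sigma$.

\section{Closed orbits of $Y$}\label{orbits}

\begin{prop}\label{fixed}
The only $B$-fixed point of $Y$ is $\h_0$.
\end{prop}

\begin{proof}
Let $V\neq\h_0$ be another one, with Pl\"ucker vector $x\in M$. By Lemma \ref{span}, $x$ has weight $\lambda-\gamma$ with $0\neq\gamma\in\N\Sigma$. Choose a hermitian product on $\g$, invariant under a compact form, for which $\fn^-$ is the adjoint of $\fn$. Highest weight vectors are orthogonal to $\fn^-\bigwedge^k\g$. So there is $c\neq0$ such that
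\begin{equation}\label{pair}
(v(s),x')=c\,s^\gamma\,(x,x')
\end{equation}
for every highest weight vector $x'\in\bigwedge^k\g$ of weight $\lambda-\gamma$. Taking $x'=x$, we see that the hermitian projection $\h_s\to V$ is bijective whenever $s^\gamma\neq0$. We shall find an $x'$ which violates \eqref{pair}.

\textbf{The roots of $V$.} Put $\ft_V=V\cap\ft$, and
\[
A=\{\beta>0: e_\beta\notin V\},\qquad A'=\{\beta>0:f_\beta\in V\}.
\]
These are lower ideals in the poset of positive roots. Their elements are supported in $J=A\cap\Delta$ and $I=A'\cap\Delta$ respectively. Since $V$ is $B$-stable, $I\subset\ft_V$ and $J\perp\ft_V$. Hence $I\perp J$.

As $\fm\subset\h_s$, the space $V$ contains all root vectors of $\fl$. So $A\subset\Psi$ and $\Delta_0\subset I$. With $C=A'\cap\Psi$, we have
\[
\gamma=\sum_{\beta\in A}\beta+\sum_{\beta\in C}\beta .
\]
The root vectors of $\fl$ and the vectors $e_\beta+\phi_s(e_\beta)$, for $\beta\in\Psi\smallsetminus A$, contribute a unitriangular block to the projection $\h_s\to V$. So this projection is bijective if and only if the following map is:
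\[
\pi_s:\ \ft_0\oplus\bigoplus_{\beta\in A}\co e_\beta\longrightarrow\ft_V\oplus\bigoplus_{\beta\in C}\co f_\beta,\qquad t+e\longmapsto \mathrm{pr}_V\big(t+\phi_s(e)\big).
\]

\textbf{Matching $A$ with $C$.} Suppose $s^\gamma\ne0$, and let $\alpha\in J$. We have $\pi_s(e_\alpha)\neq0$ and $\alpha\notin\N\Sigma$. By (W), $\alpha+\beta'\in\N\Sigma$ for some $\beta'\in C$. By (S1), some $\tau\alpha\in I$ satisfies $\alpha+\tau\alpha\in\Sigma$.

By (S2), $\tau\alpha$ is unique, and $\langle\alpha^\vee,\delta\rangle=\langle(\tau\alpha)^\vee,\tau\delta\rangle$ for $\alpha,\delta\in J$. So $\tau:J\to\tau J$ is an isomorphism of Dynkin diagrams, which we extend linearly. Also by (S2), a spherical root supported in $J$ would be orthogonal to $J$, so there is none. Therefore the spherical roots supported in $I\cup J$ are the $\alpha+\tau\alpha$ and some roots supported in $I$. Note that $\tau J\cap\Delta_0=\varnothing$, because $\Delta_0\perp\Sigma$.

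Let $\beta\in A$. It follows that $\beta\notin\N\Sigma$, so $\pi_s(e_\beta)$ has no component in $\ft_V$. Thus $\pi_s$ is block diagonal: $\ft_0\to\ft_V$ is bijective and $\sharp A=\sharp C$. Moreover $\beta+\beta'\in\N\Sigma$ for some $\beta'\in C$. This forces $\tau\beta\leq\beta'$, whence $\tau\beta\in C$. We conclude that $C=\tau A$. In particular $J\neq\varnothing$, the set $I$ is the disjoint union of $\tau J$ and $\Delta_0$, and $J,\tau J,\Delta_0$ are mutually orthogonal.

\textbf{Exchanging $J$ and $\tau J$.} Let $\fl'\oplus\fu'$ be the standard parabolic subalgebra attached to $I\cup J$. Then $V=V'\oplus\fu'$ with $V'\subset\fl'$. Let $\theta$ be an automorphism of $\fl'$ which exchanges, along $\tau$, the ideals with simple roots $J$ and $\tau J$, and which fixes $[\fl,\fl]$ and the centre pointwise. The subspace $V^\sharp=\theta V'\oplus\fu'$ is $B$-stable, and its sets $A,C$ are those of $V$, interchanged. So its Pl\"ucker vector $x^\sharp$ has weight $\lambda-\gamma$. For $\alpha\in J$, the vector $e_\alpha\in V^\sharp$ is orthogonal to $V$, so $(x,x^\sharp)=0$.

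Choose $s$ with $s_i\neq0$ exactly when $\gamma_i$ is one of the $\alpha+\tau\alpha$. Then $s^\gamma\neq0$. We check that the map $\pi_s^\sharp$ attached to $V^\sharp$ is bijective. This will give $(v(s),x^\sharp)\neq0$, contradicting \eqref{pair}.

Write $\ft=\co J\oplus\co\tau J\oplus\fz$, an orthogonal sum. Then $\ft_V=\co\tau J\oplus\fz_1$ and $\ft_{V^\sharp}=\co J\oplus\fz_1$ for some $\fz_1\subset\fz$. So $\theta$ intertwines the projections onto these two spaces. It preserves $\ft_0$, since the image of $\theta-1$ on $\ft$ is spanned by the elements $\alpha^\vee-(\tau\alpha)^\vee\in\ft_0$. Hence $\ft_0\to\ft_{V^\sharp}$ is bijective.

By (W), for $\alpha\in J$ the subalgebra $\h_s$ contains elements $e_\alpha+af_{\tau\alpha}$ and $e_{\tau\alpha}+a'f_\alpha$. Here $a\neq0$ because $\pi_s$ is injective. Their bracket $a'\alpha-a\,\tau\alpha$ lies in $\h_s\cap\ft=\ft_0$, so it is orthogonal to $\alpha+\tau\alpha$. Hence $a'\neq0$. Taking iterated brackets of the elements $e_{\tau\alpha}+a'f_\alpha$, we find that $\phi_s(e_{\tau\beta})$ is a nonzero multiple of $f_\beta$ for all $\beta\in A$. So $\pi_s^\sharp$ is bijective.
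\end{proof}

\section{Equations of $\bar X$}\label{equations}

To cover Theorem \ref{sym} as well, we work with any submodule $E$ such that $M\subset E\subset\bigwedge^k\g$ and
\begin{enumerate}
\item[(H)] $E_\lambda=\co v_0$, and the highest weights of $E$ lie in $\lambda-\N\Sigma$.
\end{enumerate}
By Lemma \ref{span}, $E=M$ is allowed.

\begin{thm}\label{tangent}
The schemes $\Gr\cap\PP(E)$ and $\bar X$ have the same tangent space at $\h_0$.
\end{thm}

Let $\hat T\supset\hat T_X\supset\hat T_0$ be the tangent spaces at $v_0$ to the cones over $\Gr$, $\bar X$ and $G\cdot\h_0$. Thus
\[
\hat T_0=\co v_0\oplus\fu^-v_0,\qquad \hat T_X=\hat T_0\oplus\bigoplus_i\co v_{\gamma_i}.
\]
We must show that $E\cap\hat T=\hat T_X$. Modulo $v_0$, an element $y\in\hat T$ is a linear map $\h_0\to\g/\h_0$, that is, a bilinear form $y(b,z)$ on $\h_0\times\fq$. For $\xi\in\fu^-$ and $n\in\fn$ we have
\begin{equation}\label{act}
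(\xi v_0)(b,z)=\kappa(\xi,[b,z]),\qquad (ny)(b,z)=-y([n,b],z)-y(b,[n,z]).
\end{equation}
The vector $v_{\gamma_i}$ is killed by $[\fl,\fl]$ and corresponds to $\phi_i=\partial\phi_s/\partial s_i|_{s=0}$, which vanishes on $\fm$. Since the $\h_s$ are subalgebras, $\phi_i$ is a $1$-cocycle of $\h_0$ with values in $\g/\h_0$. Hence
\begin{equation}\label{cocycle}
e\,v_{\gamma_i}\equiv-\phi_i(e)\,v_0\pmod{v_0}\qquad(e\in\fu).
\end{equation}
In particular $\fn\hat T_X\subset\hat T_0$.

We identify $S^2\fu^-$ with the quadratic forms on $\fu$. For $Q\in S^2\fu^-$, the vector $Qv_0$ is well defined modulo $\hat T_0$. Three lemmas precede the proof of Theorem \ref{tangent}.

\begin{lem}\label{minors}
Let $Q\neq0$ be an $\fn$-invariant quadratic form on $\fu$, of weight $-\gamma$. If $Qv_0\in\hat T$, then $\gamma\in\Sigma\cap2\Delta$.
\end{lem}

\begin{proof}
In the chart of graphs over $\h_0$, the Pl\"ucker coordinates given by $2\times2$ minors vanish on $\hat T$. On $\xi^2v_0$ they are twice the minors of the form $\xi v_0$. So the polar form of $Q$ satisfies
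\begin{equation}\label{II}
Q([b,z],[b',z'])=Q([b,z'],[b',z])\qquad(b,b'\in\h_0,\ z,z'\in\fq).
\end{equation}
Suppose $Q(e_\beta,e_{\beta'})\neq0$. Taking $b,b'\in\ft_0$ shows that $\beta\wedge\beta'$ vanishes on $\ft_0\times\ft_0$. Taking $z,z'\in\fa$ shows that it vanishes on $\fa\times\fa$. Taking $b\in\ft_0$ and $z'\in\fa$, so that $[b,z']=0$, shows that $\beta\otimes\beta'$ and $\beta'\otimes\beta$ vanish on $\ft_0\times\fa$. Therefore $\beta=\beta'$, and $\beta$ lies in $\fa$ or in $\ft_0$.

Thus $Q$ is a multiple of $f_\beta^2$ and $\gamma=2\beta$. By $\fn$-invariance, $\beta$ is simple. If $\beta$ were adjacent to some $\delta\in\Delta_0$, then \eqref{II} would fail for $(b,z,b',z')=(\delta,e_\beta,f_\delta,e_{\beta+\delta})$. So $\beta\perp\Delta_0$, and ($*$) gives $2\beta\in\Sigma$.
\end{proof}

\begin{lem}\label{invariant}
If a nonzero $\h_0$-invariant bilinear form $x$ on $\h_0\times\fq$ has weight $-\gamma\neq0$, then $\gamma$ is a simple root.
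\end{lem}

\begin{proof}
First, $[b,\fq]=\fu$ for generic $b\in\h_0$. It suffices to find one such $b$. Take $t$ generic in $\ft_0$. The roots vanishing on $t$ form the subsystem of roots lying in $\fa$, and its positive root vectors span a subalgebra $\fu_1\subset\fu$. Let $e\in\fu_1$ be regular nilpotent for this subsystem. Then $\mathrm{ad}(t+e)$ is invertible on $[t,\fu]$ and maps $\fa\oplus\fu_1$ onto $\fu_1$. So $b=t+e$ works.

Invariance gives $x(b,[b,z])=0$. Hence $x(b,\fu)=0$ for generic $b$, and then for all $b$. By invariance again, $x([\h_0,\h_0],\fq)=0$. So $x$ is a form on $\h_0/[\h_0,\h_0]\times\fa$. The nonzero weights of $\h_0/[\h_0,\h_0]$ are simple roots.
\end{proof}

\begin{defn}
A vector $y\in E\cap\hat T$ of weight $\lambda-\gamma\neq\lambda$ is admissible if $(\fn\cap\fl)y=0$ and $\fu y\subset\hat T_0$. We then write $ey\equiv\xi(e)v_0$ modulo $v_0$, with $\xi(e)\in\fu^-$, and define $Q_y(e)=\kappa(\xi(e),e)$ for $e\in\fu$.
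\end{defn}

The quadratic form $Q_y$ has weight $-\gamma$. It is $\fn$-invariant. Indeed, extend $\xi$ by zero on $\fn\cap\fl$. For $n\in\fn$ we have $\xi([n,e])\equiv[n,\xi(e)]-[e,\xi(n)]$ modulo $\fl\oplus\fu$, so that
\[
\kappa(\xi([n,e]),e)+\kappa(\xi(e),[n,e])=0 .
\]
By \eqref{cocycle}, $v_{\gamma_i}$ is admissible. We call $q_i$ its quadratic form, so $q_i(e)=-v_{\gamma_i}(e,e)$.

\begin{lem}\label{adm}
The forms $q_i$ are nonzero, and every admissible vector lies in $\hat T_X$.
\end{lem}

\begin{proof}
Let $y$ be admissible, of weight $\lambda-\gamma$. Write $y=y'+x$, with $y'$ in the simple module $\Gamma_\lambda$ generated by $v_0$, and $x$ in a complementary submodule of $E$. Since $\fn y\subset\Gamma_\lambda$, we have $\fn x=0$. By (H), $x=0$ unless $\gamma\in\N\Sigma$. With $\rho$ the half sum of the positive roots, the Casimir operator gives
\[
\big(|\lambda+\rho|^2-|\lambda-\gamma+\rho|^2\big)\,y'=2\sum_{\beta\in\Psi}f_\beta e_\beta y\equiv 2\,Q_yv_0\pmod{\hat T_0}.
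\]
The scalar on the left is positive if $y'\neq0$. If $y'=0$, then $Q_y=0$. In either case $y'\equiv c\,Q_yv_0$ modulo $\hat T_0$, for some $c\neq0$.

Suppose $Q_y=0$. Then $y'\in\hat T_0$, so $x\in\hat T$. If $x\neq0$, then $\gamma\in\N\Sigma$ vanishes on $\ft_0$. The form $x$ is then invariant under $\fn$ and $\ft_0$, hence under $\h_0$. By Lemma \ref{invariant}, $\gamma$ is a simple root lying in $\N\Sigma$, which is impossible. So $Q_y=0$ implies $y\in\hat T_0$. In particular $q_i\neq0$.

Suppose $Q_y\neq0$. Then $\gamma\in\N\Sigma$: we have seen this if $x\neq0$, and it follows from Lemma \ref{minors} if $x=0$. Write $\gamma=\sum n_i\gamma_i$. The forms $Q_y$ and $q_i$ are $\fn$-invariant, with weights orthogonal to $\Delta_0$, so they are semi-invariants of $P$. By Richardson's theorem \cite{Ri}, $P$ has a dense orbit in $\fu$. So the invariant rational function $Q_y/\prod q_i^{n_i}$ is constant. Comparing degrees, we get $\gamma=\gamma_i$ and $Q_y=aq_i$ for some $i$ and some scalar $a$. By the previous paragraph, $y-av_{\gamma_i}\in\hat T_0$.
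\end{proof}

\begin{proof}[Proof of Theorem \ref{tangent}]
Suppose that the $P$-module $(E\cap\hat T)/\hat T_X$ is nonzero. Since $L$ is reductive, there is a vector $y\in E\cap\hat T$, outside $\hat T_X$ and of some weight $\lambda-\gamma$, such that $(\fn\cap\fl)y=0$ and $\fu y\subset\hat T_X$. By (H), $\gamma\neq0$. Write
\[
ey\equiv\sum_i c_i(e)\,v_{\gamma_i}\pmod{\hat T_0}\qquad(e\in\fu).
\]
By Lemma \ref{adm}, $y$ is not admissible, so some $c_i$ is nonzero.

\textbf{A syzygy.} Since $\fn\hat T_X\subset\hat T_0$, each $c_j$ vanishes on $[\fn,\fu]$. So if $c_j\neq0$, then $\gamma-\gamma_j$ is a simple root and $c_j$ is a multiple of $f_{\gamma-\gamma_j}$. By \eqref{act}, $(ey)(e,e)=0$ for $e\in\fu$, and the elements of $\hat T_0$ also vanish on $(e,e)$. Hence
\[
\sum_j c_j\,q_j=0\quad\text{in }S^3\fu^-.
\]
Fix $i$ with $c_i\neq0$, put $\alpha=\gamma-\gamma_i$, and choose a monomial of $q_i$. Its product with $f_\alpha$ must occur in $c_jq_j$ for some $j\neq i$. So the monomial is $f_{\alpha'}f_\beta$, where $\alpha'=\gamma-\gamma_j$ is a simple root other than $\alpha$, and $\beta\in\Psi$. Thus
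\[
\gamma_i=\alpha'+\beta,\qquad\gamma_j=\alpha+\beta .
\]
If $\alpha$ were in $\fa$, so would be $\alpha'$. Then $2\alpha,2\alpha'\in\Sigma$ by ($*$), and the relation $2\gamma_i-2\gamma_j=2\alpha'-2\alpha$ would contradict the linear independence of $\Sigma$. So there is $t\in\ft_0$ with
\[
\alpha(t)=\alpha'(t)=\gamma(t)=1,\qquad\beta(t)=-1 .
\]

\textbf{The roots $\alpha$ and $\alpha'$ are orthogonal.} Suppose they are adjacent. Their difference is orthogonal to $\Delta_0$, and the Dynkin diagram has no cycle. So both are orthogonal to $\Delta_0$, and (S3) applies to $\gamma_i$ and $\alpha'$.

In the case of type $C_n$, we have $\alpha\neq\alpha_2$ because $\alpha_2$ is adjacent to $\Delta_0$. Then $\gamma_j=\alpha+2\alpha_2+\dots+\alpha_n$ has disconnected support, contrary to (S1).

In the other case $\beta$ is simple, and it is orthogonal to $\alpha$ or to $\alpha'$. By symmetry, assume $\beta\perp\alpha$. Then (S2), evaluated on $\gamma_i$, gives
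\[
\langle\alpha^\vee,\alpha'\rangle=2+\langle\beta^\vee,\alpha'\rangle .
\]
The left side is negative. So $\beta,\alpha'$ form a component of type $G_2$, which is absurd since $\alpha$ is adjacent to $\alpha'$.

\textbf{Conclusion.} The linear form $y(t,\cdot)$ can be nonzero only on $e_\gamma$, if $\gamma\in\Psi$. Subtracting a multiple of $f_\gamma v_0$ from $y$ does not change the $c_j$, so we may assume $y(t,\cdot)=0$. Let $z\in\fq$ commute with $t$. All elements of $\hat T_X$ vanish on $(t,z)$. Apply this to $e_\alpha y$ and $e_{\alpha'}y$. By \eqref{act},
\[
y(e_\alpha,z)=y(e_{\alpha'},z)=0 .
\]
This holds in particular for $z=[e_\alpha,e_\beta]$ and $z=[e_{\alpha'},e_\beta]$.

The vector $e_\beta y\in\hat T_X$ has weight $\lambda-\alpha-\alpha'$. Now $\alpha+\alpha'$ is not a root, and it is not in $\Sigma$ because it is nonzero on $t$. So $e_\beta y=0$. Evaluating on $(e_\alpha,e_{\alpha'})$, we get $y([e_\alpha,e_\beta],e_{\alpha'})=0$. Since $[e_\alpha,e_{\alpha'}]=0$, formula \eqref{act} now yields
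\[
(e_\alpha y)(e_{\alpha'},e_\beta)=(e_\alpha y)(e_\beta,e_{\alpha'})=0 .
\]
But the quadratic form $e\mapsto(e_\alpha y)(e,e)$ equals $-c_i(e_\alpha)q_i$, in which $f_{\alpha'}f_\beta$ occurs. This is a contradiction.
\end{proof}

\begin{prop}\label{concl}
If $E$ satisfies \textup{(H)} and $\h_0$ is the only $B$-fixed point of $\Gr\cap\PP(E)$, then $\Gr\cap\PP(E)=\bar X$ as schemes.
\end{prop}

\begin{proof}
The smooth variety $\bar X$ is a closed subscheme of $\Gr\cap\PP(E)$, with the same tangent space at $\h_0$. So the two schemes agree near $\h_0$. The support of the ideal sheaf of $\bar X$ in $\Gr\cap\PP(E)$ is then closed, $G$-stable and without $B$-fixed points. By Borel's fixed point theorem it is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a) implies (b). If (b) holds, then $Y=\bar X$ as sets, so ($*$) holds by Proposition \ref{nec}. Propositions \ref{fixed} and \ref{concl} show that ($*$) implies (a). The last assertion is the remark in Section \ref{local}.
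\end{proof}

\section{Equations for symmetric spaces}\label{symmetric}

Let $\h=\g^\sigma$, and let $E$ be the $G$-module defined by the equations of Theorem \ref{sym}. The Pl\"ucker vector $v$ of $\h$ is a Clifford product of $k$ orthonormal vectors. So $v\,y=(-1)^{k-1}\sigma(y)\,v$ for $y\in\g$, and hence for every odd $y\in\Cl(\g)$. Together with Lemma \ref{span}, this shows that $M\subset E$. It remains to verify the hypotheses of Proposition \ref{concl}.

Let $\eta:\Cl(\g)\to\Cl(\ft)$ be the projection along $\fn^-\Cl(\g)+\Cl(\g)\fn$. Bazlov \cite{Ba} proved that $\eta$ restricts to an isomorphism of superalgebras $\Cl(\g)^G\to\Cl(\ft)$, which maps $\mathcal P$ bijectively onto $\ft$. Let $w_0$ be the longest element of the Weyl group, and put $\Theta=\eta\,\sigma\,\eta^{-1}w_0\in GL(\ft)$.

Let $\fl'\oplus\fu'$ be a standard parabolic subalgebra. Denote by $w'$ the longest element of the Weyl group of $\fl'$, and by $\nu$ the Pl\"ucker vector of $\fu'$. Bazlov's theorem for $[\fl',\fl']$ gives an isomorphism $\zeta\mapsto\bar\zeta$ from $\Cl(\fl')^{\fl'}$ onto $\Cl(\ft)$.

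\begin{lem}\label{HC}
Let $x=\nu\zeta$, with $\zeta\in(\bigwedge^m\fl')^{\fl'}$ and $m=k-\dim\fu'$. Then $x$ satisfies \textup{(i)} if and only if
\begin{equation}\label{twist}
\bar\zeta\,h=(-1)^{m-1}(\Theta w'h)\,\bar\zeta\qquad\text{for all }h\in\ft .
\end{equation}
Suppose that $\zeta$ is the Pl\"ucker vector of $\ft'+[\fl',\fl']$, where $\ft\cap[\fl',\fl']\subset\ft'\subset\ft$. Then \eqref{twist} means that $\Theta w'$ is $1$ on $\ft'$ and $-1$ on its orthogonal $\fa'$ in $\ft$.
\end{lem}

\begin{proof}
For $p\in\mathcal P$ there are odd elements $p_\pm\in\Cl(\fl')^{\fl'}$ with $p-p_+\in\Cl(\g)\fu'$ and $p-p_-\in\fu'\Cl(\g)$. They are the projections of $p$ for the given parabolic subalgebra and for its opposite. Since $\fu'x=x\fu'=0$, equation (i) reads
\[
\zeta\,p_-=(-1)^{m-1}\sigma(p)_+\,\zeta .
\]
We have $\overline{p_+}=\eta(p)$. Similarly $\overline{p_-}$ is the projection of $p$ for the image of the positive system under $w'w_0$, so $\overline{p_-}=w'w_0\,\eta(p)$. Putting $h=w'w_0\,\eta(p)$, we get \eqref{twist}.

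In the second situation, $\bar\zeta$ is a Pl\"ucker vector of $\ft'$, since each factor $e_\beta\wedge f_\beta=1-f_\beta e_\beta$ projects to $1$. Put $h'=\Theta w'h$, and denote contraction by $\iota$. Then
\[
\bar\zeta h=(-1)^m(h\wedge\bar\zeta-\iota_h\bar\zeta),\qquad h'\bar\zeta=h'\wedge\bar\zeta+\iota_{h'}\bar\zeta .
\]
So \eqref{twist} says that $h+h'\in\ft'$ and $h-h'\in\fa'$ for all $h$. This forces $\ft=\ft'\oplus\fa'$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
Let $w_L$ be the longest element of the Weyl group of $L$. Lemma \ref{HC}, applied to $v_0=\nu\zeta_0$, shows that $\Theta w_L$ is $1$ on $\ft_0$ and $-1$ on $\fa$.

\textbf{Property (H).} The assertion on highest weights is (ii). Let $x\in E_\lambda$; it is killed by $\fn$. Take a central element of $\fl$ which is positive on $\Psi$. Its largest eigenvalue on $\bigwedge\g$ is its value on $\lambda$, with eigenspace $\nu\bigwedge\fl$. So $x=\nu\zeta$ with $\zeta\in\bigwedge\fl$. This $\zeta$ has weight zero and is killed by $\fn\cap\fl$, hence it is $\fl$-invariant. The element $\bar\zeta_0$ is invertible, because $\ft_0$ is nondegenerate. By \eqref{twist}, the even element $\bar\zeta_0^{-1}\bar\zeta$ commutes with $\ft$, so it is a scalar. Thus $x\in\co v_0$.

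\textbf{Fixed points.} Let $V$ be a $B$-stable subspace with Pl\"ucker vector $x\in E$. Write $wx=\sum_{j=0}^3y_j$, with $y_j$ of degree $k+3-2j$. Then $xw=\sum(-1)^{k+j}y_j$. As $\sigma(w)=w$, equation (i) gives $y_0=y_2=0$. Here $y_0=w\wedge x$, so $w$ vanishes on $V^\bot$. Up to a nonzero factor, $y_2$ is the Chevalley--Eilenberg boundary of $x$, so $V$ is a subalgebra.

If $e_\alpha\notin V$ for a simple root $\alpha$, then $V^\bot$ contains $e_\alpha,\alpha,f_\alpha$, on which $w$ is nonzero. Hence $\fn\subset V$. So $V=(\ft'+[\fl',\fl'])\oplus\fu'$ as in Lemma \ref{HC}, and $V^\bot=\fa'\oplus\fu'$.

The weight of $x$ is the sum of the roots of $\fu'$. It is orthogonal to a simple root only if that root belongs to $\fl'$. By (ii) it is orthogonal to $\Delta_0$. So $\fl\subset\fl'$ and $\fu'\subset\fu$. The space $\fa'$ is central in $\fl'$, so $w'$ and $w_L$ both fix it pointwise. Therefore $\Theta w_L=\Theta w'=-1$ on $\fa'$, that is, $\fa'\subset\fa$. Thus $V^\bot\subset\h_0^\bot$, and $V=\h_0$ by dimension. Proposition \ref{concl} completes the proof.
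\end{proof}

\section{Examples}\label{examples}

The table applies Theorem \ref{main} to some non-symmetric subalgebras.
\[
\begin{array}{c|c|c|c}
\h\subset\g&\Sigma&\Delta_0&\text{linear section}\\ \hline
\mathfrak{sl}(3)\subset\g_2&4\alpha_1+2\alpha_2&\alpha_2&\text{yes}\\
\g_2\subset\mathfrak{so}(7)&\alpha_1+2\alpha_2+3\alpha_3&\alpha_1,\alpha_2&\text{yes}\\
\mathfrak{gl}(n)\subset\mathfrak{so}(2n+1),\ n\geq2&\alpha_i+\alpha_{i+1},\ 2\alpha_n&\varnothing&\text{no}\\
\mathfrak{sl}(2)\subset\mathfrak{sl}(2)^{\oplus3}&\Delta&\varnothing&\text{no}
\end{array}
\]
If $\h$ is parabolic, the flag variety $\bar X$ is a linear section exactly when every simple root is in $\Delta_0$ or adjacent to it. If $r=\mathrm{rank}\,\g$, then $\bar X$ is a linear section exactly when $\Sigma=2\Delta$, which is the set of spherical roots in Hivert's theorem.

\subsection{The case $\mathfrak{sl}(3)$}

Let $\h=\mathfrak{gl}(2)$. Then $\bar X=\PP^2\times\check\PP^2$ lies in $\Gr(4,8)$, with $\lambda=2\rho$ and $\Sigma=\{\rho\}$. Hivert's condition is no longer sufficient. It is satisfied by all the $B$-stable subalgebras $\fn\oplus\co t$, with $0\neq t\in\ft$, and only one of them is in $\bar X$. The primitive invariant of degree $5$ selects this one.

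The highest weights of $M$ are among $2\rho,\rho,0$, each with multiplicity at most one. There is no invariant in $\bigwedge^4\g$. By Lemma \ref{minors} and the proof of Lemma \ref{adm}, $v_\rho\notin\Gamma_{2\rho}$. So $M=\Gamma_{2\rho}\oplus\g$, and $\bar X$ is the intersection of $\Gr(4,8)\subset\PP^{69}$ with a $\PP^{34}$.

\subsection{The case $\mathfrak{sp}(4)$}

Let $\h=\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$. Then $\bar X=\PP^4$ lies in $\Gr(6,10)$, and $\Delta_0$ consists of the short simple root. The involution is inner, so $\Theta=w_0=-1$. Let $\fl'\oplus\fu'$ be the parabolic subalgebra attached to the long simple root. By Lemma \ref{HC}, the six-dimensional subalgebra $[\fl',\fl']\oplus\fu'$ satisfies (i). It is $B$-stable and different from $\h_0$, so it is not in $\bar X$. Thus equations (ii) cannot be omitted from Theorem \ref{sym}.

\end{document}
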